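\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Sublattices of finite Coxeter lattices]{Almost distributive sublattices of finite Coxeter lattices}
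\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geyer conjectured in 1994 that Tamari lattices contain all finite bounded lattices. Santocanale and Wehrung refuted this. They showed that the lattice~$\sB(m,n)$, which is the Boolean lattice of rank $m+n$ with one element of rank~$m$ doubled, is a sublattice of a Tamari lattice exactly when $\min\set{m,n}\leq1$, and of a permutohedron exactly when $\min\set{m,n}\leq2$.

We solve the same problem for the weak orders of all finite Coxeter groups. For positive~$m$ and~$n$, the lattice~$\sB(m,n)$ embeds into one of them if and only if $1/m+1/n>1/2$, and the least possible rank of the group is then $m+n$. Thus the new pairs are the five Platonic ones. For instance, $\sB(3,5)$ occurs in type~$E_8$ and in no other irreducible type, while~$\sB(4,4)$ and~$\sB(3,6)$ do not occur at all.

We also replace the Boolean lattice by an arbitrary finite distributive lattice. We characterize, by a covering property of a bipartite graph, the resulting lattices that embed into a Tamari lattice, into a permutohedron, or into a weak order of type~$D$. This solves Gr\"atzer's problem on sublattices of Tamari lattices for all finite subdirectly irreducible almost distributive lattices.
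\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The weak order turns every finite Coxeter group into a lattice, called a \emph{finite Coxeter lattice}. For the symmetric group on~$N$ letters, this lattice is the \emph{permutohedron}~$\sP(N)$, and it contains the \emph{Tamari lattice}~$\sA(N)$ as a sublattice. All these lattices are \emph{bounded}, that is, bounded homomorphic images of free lattices. This is due to Urquhart~\cite{Urq} for Tamari lattices, and to Caspard, Le Conte de Poly-Barbut, and Morvan~\cite{CLM} in general.

The problem of describing the sublattices of Tamari lattices goes back to Gr\"atzer~\cite{Gra}. Geyer~\cite{Gey} suggested that, for a finite lattice, boundedness is the only restriction. Santocanale and Wehrung~\cite{SW13} showed that it is not, even for permutohedra. Their test case is the bounded lattice~$\sB(m,n)$ that arises from the Boolean lattice of rank $m+n$ when one element of rank~$m$ is doubled. They proved that~$\sB(m,n)$ embeds into a Tamari lattice if{f} $\min\set{m,n}\leq1$, and into a permutohedron if{f} $\min\set{m,n}\leq2$. In later work~\cite{SW18}, they proved that the equational theories of both classes are decidable, and they found a nontrivial identity valid in all permutohedra. Identities cannot account for the second threshold, because~$\sB(3,3)$ lies in the variety generated by~$\sP(12)$, see~\cite{SW13}.

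The arguments of~\cite{SW13} rest on subdivisions of a finite chain, so they are tied to type~$A$. That paper ends by asking what happens for the other Coxeter lattices. For its test case, the question reads:
\begin{center}\em
Which lattices~$\sB(m,n)$ can be embedded into a finite Coxeter lattice?
\end{center}
Our main result, Theorem~\ref{T:Main}, is the complete answer: \emph{for positive integers~$m$ and~$n$, the lattice~$\sB(m,n)$ embeds into a finite Coxeter lattice if{f}}
 \begin{equation}\label{Eq:Plato}
 \frac1m+\frac1n>\frac12\,.
 \end{equation}
Besides the pairs with $\min\set{m,n}\leq2$, the solutions of~\eqref{Eq:Plato} are $(3,3)$, $(3,4)$, $(4,3)$, $(3,5)$, and $(5,3)$. Condition~\eqref{Eq:Plato} says that the tree~$T_{2,m,n}$, made of a central vertex and arms with~$1$, $m-1$, and $n-1$ vertices, is a Dynkin diagram. We embed~$\sB(m,n)$ into the Coxeter lattice of that very diagram (Proposition~\ref{P:Tree}), whose rank $m+n$ is the least possible. In particular, $\sB(3,3)$, $\sB(3,4)$, and~$\sB(3,5)$ embed in types~$E_6$, $E_7$, and~$E_8$, respectively.

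Our second result removes the assumption that the underlying lattice be Boolean. Let~$D[a]$ be obtained by doubling an element~$a$ of a finite distributive lattice~$D$. Every finite subdirectly irreducible almost distributive lattice has this form (Lee~\cite{Lee}, see also Jipsen and Rose \cite[Chapter~4]{JR}). We attach a bipartite graph~$G$ to the pair~$(D,a)$; for~$\sB(m,n)$ it is the complete bipartite graph~$K_{m,n}$. Theorem~\ref{T:Classical} states that~$D[a]$ embeds
\begin{itemize}\em
\item into a Tamari lattice if{f} one can destroy all edges of~$G$ by deleting at most one vertex on each side;
\item into a permutohedron if{f} one can destroy all edges of~$G$ by deleting at most two vertices on each side;
\item into a Coxeter lattice of type~$D$ if{f} one can destroy all edges of~$G$, with at most one exception, by deleting at most two vertices on each side.
\end{itemize}
The two thresholds of Santocanale and Wehrung are the case $G=K_{m,n}$ of the first two items. The third item shows that their lattice~$\sB(3,3)$ does embed in type~$D$, whereas~$\sB(3,4)$ requires an exceptional group (Corollary~\ref{C:Exceptional}).

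Apart from an easy bound on the rank, all our negative results come from one argument on root systems, given in Section~\ref{S:Obstruction}. It starts, as the proof for~$\sB(3,3)$ in~\cite{SW13} does, with a shortest inversion~$\gamma$ that separates the two copies of~$a$. We then study the decompositions of~$\gamma$ as a sum of two positive roots, which also underlie Reading's theory of shards~\cite{Rea}. The new step is a greedy selection among these decompositions. Each round yields a root orthogonal to the previous ones, at the cost of one vertex on each side of~$G$, and positive definiteness forbids a fourth round. For the positive results, we carry the \emph{polarized measures} of~\cite{SW13} over to root systems (Section~\ref{S:Measures}). No proof requires a computer.

\section{Basic notation and terminology}\label{S:Notation}

All our lattices are finite. Homomorphisms and embeddings are required to preserve binary joins and meets, but not the bounds. We write $[n]=\set{1,\dots,n}$.

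Let~$D$ be a distributive lattice and let $a\in D$. The lattice $D[a]=D\cup\set{p}$ is obtained by adding a new element~$p$ such that, for $x\in D$,
 \[
 x<p\ \Leftrightarrow\ x\leq a\,,\qquad p<x\ \Leftrightarrow\ a<x\,.
 \]
The join and the meet of $x,y\in D$ are the same as in~$D$, except that $x\wedge y=p$ when $x,y>a$ have meet~$a$ in~$D$. Further, $p\vee x$ is~$p$ if $x\leq a$ and $a\vee x$ otherwise, while $p\wedge x$ is~$p$ if $x>a$ and $a\wedge x$ otherwise. Sending~$p$ to~$a$ defines a homomorphism from~$D[a]$ onto~$D$. The join-irreducible elements of~$D[a]$ are~$p$ and those of~$D$, and the latter remain join-prime.

Denote by~$a_i$, for $i\in I$, the maximal ones among the join-irreducible elements of~$D$ below~$a$. Denote by~$b_j$, for $j\in J$, the minimal ones among the join-irreducible elements of~$D$ not below~$a$. Let~$\hat b_j$ be the largest element of~$D[a]$ that is not above~$b_j$. An element of~$D[a]$ is strictly above~$p$ if{f} it is above $a\vee b_j$ for some~$j$. Consequently,
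 \begin{equation}\label{Eq:ap}
 a=\bigvee_{i\in I}a_i\,,\qquad p=\bigwedge_{j\in J}\hat b_j\,.
 \end{equation}

\begin{definition}\label{D:Graph}
By a \emph{graph} we mean a subset of a product $I\times J$ of two given finite sets; its elements are called \emph{edges}. The \emph{graph of}~$D[a]$ is
 \[
 G=\setm{(i,j)\in I\times J}{a_i\nleq b_j}\,.
 \]
For any graph~$G$, any $X\subseteq I$, and any $Y\subseteq J$, we put
 \[
 G(X,Y)=\setm{(i,j)\in G}{i\notin X\text{ and }j\notin Y}\,.
 \]
We say that~$G$ is \emph{covered by~$k$ crosses} (resp., \emph{by~$k$ crosses and one edge}) if there are~$X$ and~$Y$, each with at most~$k$ elements, such that~$G(X,Y)$ is empty (resp., has at most one element).
\end{definition}

Every graph $G\subseteq I\times J$ occurs in this way. Indeed, order a set of symbols~$a_i$ and~$b_j$ by the sole relations $a_i<b_j$ for $(i,j)\notin G$. Let~$D_G$ be the lattice of its lower subsets, identify each symbol with the lower subset that it generates, and put
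 \[
 \sL(G)=D_G[a]\,,\quad\text{where }a=\bigvee_{i\in I}a_i\,.
 \]
The graph of~$\sL(G)$ is~$G$. In this notation, $\sB(m,n)=\sL([m]\times[n])$. We recall from \cite[Section~9]{SW13} that~$\sB(m,n)$ is subdirectly irreducible and dually isomorphic to~$\sB(n,m)$.

\begin{lemma}\label{L:Reduction}
The following statements hold.
\begin{enumerate}
\item If~$G$ is the graph of~$D[a]$, then~$D[a]$ embeds into $D\times\sL(G)$.
\item If $G\subseteq I\times J$ and $G'\subseteq I'\times J'$ satisfy $I\subseteq I'$, $J\subseteq J'$, and $G\subseteq G'$, then~$\sL(G)$ embeds into~$\sL(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon D\to D'$ be a homomorphism of distributive lattices such that $f^{-1}\set{a'}=\set{a}$. Considering $x\vee a$ and $x\wedge a$, we see that $f(x)\leq a'$ if{f} $x\leq a$, and $f(x)\geq a'$ if{f} $x\geq a$. By the description of the operations above, $f$ extends to a homomorphism $D[a]\to D'[a']$ that maps the new element to the new element.

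For~(1), apply this to the map $D\to D_G$ that sends~$x$ to the set of all~$a_i$ and~$b_j$ below~$x$. The extension separates~$a$ from~$p$, and the map $D[a]\to D$ separates all other pairs. For~(2), apply it to the embedding $D_G\to D_{G'}$ that adds to a lower subset all the~$a_i$ with $i\in I'\setminus I$.
\end{proof}

\section{Basic concepts about Coxeter lattices}\label{S:Coxeter}

This section collects the facts on the weak order that we shall use. General references are Bourbaki~\cite{Bou} and Bj\"orner and Brenti~\cite{BB}.

The Coxeter lattice of a finite root system~$\Phi$ will be denoted by~$\sW(\Phi)$. It is self-dual, and it is the product of the Coxeter lattices of the irreducible components of~$\Phi$. Standard parabolic subgroups are intervals. In particular, $\sP(N)=\sW(A_{N-1})$ embeds into both~$\sW(B_N)$ and~$\sW(D_N)$. In the other direction, $\sW(B_N)$ embeds into~$\sP(2N)$, as the set of fixed points of the diagram automorphism.

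\begin{lemma}\label{L:Rank}
If~$\sB(m,n)$ embeds into~$\sW(\Phi)$, with $m,n\geq1$, then the rank of~$\Phi$ is at least $m+n$.
\end{lemma}

\begin{proof}
Let~$w$ be the image of~$0$. Below the image of each of the $m+n$ atoms, choose an upper cover of~$w$. These covers are distinct, since any two atoms meet in~$0$. Each of them is the product of~$w$ by a simple reflection.
\end{proof}

In the rest of this section, and in Sections~\ref{S:Obstruction} and~\ref{S:Measures}, the system~$\Phi$ is \emph{simply laced}, with $\ip{\rho}{\rho}=2$ for every root~$\rho$. For roots $\alpha\neq\pm\beta$, the product~$\ip{\alpha}{\beta}$ belongs to $\set{-1,0,1}$. It is~$-1$ if{f} $\alpha+\beta$ is a root, and~$1$ if{f} $\alpha-\beta$ is a root.

Let~$\Phi^+$ be the set of positive roots. A subset of~$\Phi^+$ is \emph{closed} if it contains every root that is a sum of two of its members, and \emph{clopen} if both this subset and its complement in~$\Phi^+$ are closed. Taking inversion sets identifies~$\sW(\Phi)$ with the set of clopen subsets of~$\Phi^+$, ordered by inclusion. \emph{The join of a family of clopen sets is the least closed set containing their union} (see Bj\"orner, Edelman, and Ziegler~\cite{BEZ}, or Dyer \cite[Theorem~1.5]{Dye}), and complementation is a dual automorphism. The clopen sets are also exactly the sets $\setm{\rho\in\Phi^+}{f(\rho)>0}$, where~$f$ is a linear form that vanishes on no root. An upper cover of a clopen set is obtained by adding a single root.

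In type~$A_{N-1}$, the positive roots are the $\eps_s-\eps_t$ with $1\leq s<t\leq N$. The Tamari lattice~$\sA(N)$ is the sublattice of~$\sP(N)$ formed by those clopen sets that contain $\eps_s-\eps_t$ whenever they contain $\eps_s-\eps_u$ and $s<t<u$, see \cite[Section~5]{SW13}.

\begin{lemma}\label{L:Indec}
Let $\bu\subseteq\bx_i\subseteq\bv$ in~$\sW(\Phi)$, for~$i$ in a nonempty finite set.
\begin{enumerate}
\item Put $\bx=\bigvee_i\bx_i$. If $\rho\in\bx\setminus\bu$ is not a sum of two members of $\bx\setminus\bu$, then $\rho\in\bx_i$ for some~$i$.
\item Put $\by=\bigwedge_i\bx_i$. If $\rho\in\bv\setminus\by$ is not a sum of two members of $\bv\setminus\by$, then $\rho\notin\bx_i$ for some~$i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bu=\es$, statement~(1) follows from the description of joins. In general, let~$\bu$ be the inversion set of~$w$. Left multiplication by~$w^{-1}$ is an isomorphism from the interval $[\bu,\Phi^+]$ onto a lower interval of~$\sW(\Phi)$, see \cite[Proposition~3.1.6]{BB}. On inversion sets it is given by $\boldsymbol{z}\mapsto w^{-1}(\boldsymbol{z}\setminus\bu)$. Since~$w^{-1}$ is linear, we are reduced to the first case. Statement~(2) follows by complementation.
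\end{proof}

\section{Crosses and orthogonal roots}\label{S:Obstruction}

In this section we shall prove that a copy of~$D[a]$ in a simply laced Coxeter lattice forces the graph of~$D[a]$ to be covered by a few crosses (Theorem~\ref{T:Obstruction}). We keep the notation of Section~\ref{S:Notation}, and we fix an embedding $\varphi\colon D[a]\to\sW(\Phi)$.

Choose a root $\gamma\in\varphi(p)\setminus\varphi(a)$ of least height. A maximal chain from~$\varphi(a)$ to~$\varphi(p)$ contains two consecutive sets that differ by~$\gamma$. Let~$f$ and~$g$ be linear forms defining them, with $f(\gamma)<0<g(\gamma)$. These forms have the same sign on all other positive roots. Hence the form $\theta=g(\gamma)f-f(\gamma)g$ vanishes on~$\pm\gamma$ and on no other root, and
 \begin{equation}\label{Eq:theta}
 \theta>0\text{ on }\varphi(a)\,,\qquad
 \theta<0\text{ on }\Phi^+\setminus\varphi(p)\,.
 \end{equation}
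Put
 \[
 S=\setm{\beta\in\varphi(a)}{\gamma-\beta\in\Phi^+}\,.
 \]
Every $\beta\in S$ satisfies $\ip{\gamma}{\beta}=\ip{\gamma}{\gamma-\beta}=1$.

\begin{lemma}\label{L:S}
The following statements hold.
\begin{enumerate}
\item If~$\gamma$ is the sum of two positive roots, then one of them lies in~$S$ and the other one lies outside~$\varphi(p)$.
\item The inner product of two distinct members of~$S$ is either~$0$ or~$1$.
\item There are no four pairwise orthogonal roots in~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The complement of~$\varphi(p)$ is closed, so at least one summand lies in~$\varphi(p)$. By the minimality of~$\gamma$, any summand in~$\varphi(p)$ lies in~$\varphi(a)$. They cannot both do so, as~$\varphi(a)$ is closed.

(2). If $\beta,\beta'\in S$ and $\ip{\beta}{\beta'}=-1$, then $\beta+\beta'$ is a root in~$\varphi(a)$. Its product with~$\gamma$ is~$2$, so it equals~$\gamma$, a contradiction.

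(3). If $\beta_1,\dots,\beta_4\in S$ are pairwise orthogonal, then $2\gamma-\beta_1-\dots-\beta_4$ has square length $8+8-16=0$, so it is zero. Yet~$\theta$ is negative on this vector.
\end{proof}

For $X\subseteq I$ and $Y\subseteq J$, we define
 \begin{gather*}
 u_X=\bigvee_{i\in X}a_i\,,\qquad v_Y=\bigwedge_{j\in Y}\hat b_j\,,\\
 S(X,Y)=\setm{\beta\in S}{\beta\notin\varphi(u_X)\text{ and }
 \gamma-\beta\in\varphi(v_Y)}\,.
 \end{gather*}
The empty join and the empty meet are the bounds of~$D[a]$. Thus $u_X\leq a<p\leq v_Y$, and~$S(X,Y)$ decreases as~$X$ and~$Y$ increase.

\begin{lemma}\label{L:Edge}
If $G(X,Y)$ is nonempty, then so is~$S(X,Y)$.
\end{lemma}

\begin{proof}
Let $(i,j)\in G(X,Y)$. Denote by~$u$ the join of all join-irreducible elements below~$a$ other than~$a_i$; it is a lower cover of~$a$. Put $v=a\vee b_j$ and $w=u\vee b_j$. Since $i\notin X$ and $j\notin Y$, we have $u_X\leq u$ and $v\leq v_Y$. Since~$a_i$ is join-prime and $a_i\nleq b_j$, we have $a_i\nleq w$. Therefore,
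 \[
 a\vee w=v\quad\text{and}\quad p\wedge w=u\,.
 \]
The root~$\gamma$ lies in $\varphi(v)\setminus\varphi(u)$. Suppose that it is not a sum of two members of that set. As $\gamma\notin\varphi(a)$, the first equation and Lemma~\ref{L:Indec}(1) give $\gamma\in\varphi(w)$. As $\gamma\in\varphi(p)$, the second equation and Lemma~\ref{L:Indec}(2) give $\gamma\notin\varphi(w)$, a contradiction.

Hence~$\gamma$ is a sum of two members of $\varphi(v)\setminus\varphi(u)$. One of them lies in~$S$, by Lemma~\ref{L:S}(1), and thus in~$S(X,Y)$.
\end{proof}

Call $\beta\in S(X,Y)$ a \emph{local minimum} of~$S(X,Y)$ if $\theta(\beta)\leq\theta(\beta')$ for every $\beta'\in S(X,Y)$ such that $\ip{\beta}{\beta'}=1$. Every nonempty~$S(X,Y)$ has one. The next lemma is the central step: a single cross removes a local minimum together with everything that is not orthogonal to it.

\begin{lemma}\label{L:Greedy}
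Let~$\beta$ be a local minimum of~$S(X,Y)$. Then there are $i\in I$ and $j\in J$ such that
\begin{enumerate}
\item $\beta$ belongs neither to $S(X\cup\set{i},Y)$ nor to $S(X,Y\cup\set{j})$;
\item every member of $S(X\cup\set{i},Y\cup\set{j})$ is orthogonal to~$\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_X$, $v=v_Y$, and $\alpha=\gamma-\beta$. Then $\beta\in\varphi(a)\setminus\varphi(u)$ and $\alpha\in\varphi(v)\setminus\varphi(p)$. In particular, $I$ and~$J$ are nonempty.

Suppose that $\beta=\xi+\eta$ with $\xi,\eta\in\varphi(a)\setminus\varphi(u)$. The integers~$\ip{\gamma}{\xi}$ and~$\ip{\gamma}{\eta}$ are at most~$1$ and their sum is~$1$, so we may assume that $\ip{\gamma}{\eta}=1$. Then $\gamma-\eta=\alpha+\xi$ is a positive root, and it lies in the closed set~$\varphi(v)$. Hence $\eta\in S(X,Y)$. Moreover, $\ip{\beta}{\eta}=1$, and $\theta(\eta)<\theta(\beta)$ by~\eqref{Eq:theta}, which contradicts the choice of~$\beta$. So there is no such decomposition, and~\eqref{Eq:ap} and Lemma~\ref{L:Indec}(1) yield $i\in I$ with
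 \begin{equation}\label{Eq:beta}
 \beta\in\varphi(u\vee a_i)\,.
 \end{equation}

Suppose next that $\alpha=\xi+\eta$ with $\xi,\eta\in\varphi(v)\setminus\varphi(p)$. Again we may assume that $\ip{\gamma}{\eta}=1$. Then $\beta'=\gamma-\eta=\beta+\xi$ is a positive root, which lies in~$S$ by Lemma~\ref{L:S}(1). Neither~$\beta$ nor~$\xi$ lies in~$\varphi(u)$, so neither does~$\beta'$. Hence $\beta'\in S(X,Y)$. Moreover, $\ip{\beta}{\beta'}=1$, and $\theta(\beta')<\theta(\beta)$ by~\eqref{Eq:theta}, a contradiction. Now~\eqref{Eq:ap} and Lemma~\ref{L:Indec}(2) yield $j\in J$ with
 \begin{equation}\label{Eq:alpha}
 \alpha\notin\varphi(v\wedge\hat b_j)\,.
 \end{equation}
The relations~\eqref{Eq:beta} and~\eqref{Eq:alpha} prove~(1).

Let $\beta'\in S(X\cup\set{i},Y\cup\set{j})$ and put $\alpha'=\gamma-\beta'$. Suppose that~$\beta'$ is not orthogonal to~$\beta$. As $\beta'\neq\beta$, Lemma~\ref{L:S}(2) gives $\ip{\beta}{\beta'}=1$. Thus $\delta=\beta'-\beta$ is a root, and $\theta(\delta)\geq0$.

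If~$\delta$ is positive, then $\delta\in\varphi(p)$ by~\eqref{Eq:theta}. Both~$\alpha'$ and~$\delta$ then lie in $\varphi(v\wedge\hat b_j)$, hence so does their sum~$\alpha$, which contradicts~\eqref{Eq:alpha}. If~$-\delta$ is positive, then $-\delta\notin\varphi(a)$ by~\eqref{Eq:theta}. Both~$\beta'$ and~$-\delta$ then lie outside $\varphi(u\vee a_i)$, hence so does their sum~$\beta$, which contradicts~\eqref{Eq:beta}.
\end{proof}

\begin{theorem}\label{T:Obstruction}
Let~$\Phi$ be simply laced, let $\varphi\colon D[a]\to\sW(\Phi)$ be an embedding, and let~$G$ be the graph of~$D[a]$.
\begin{enumerate}
\item The graph~$G$ is covered by three crosses.
\item If~$\Phi$ has type~$D_N$, then~$G$ is covered by two crosses and one edge.
\item If~$\Phi$ has type~$A_{N-1}$, then~$G$ is covered by two crosses.
\item If the range of~$\varphi$ lies in~$\sA(N)$, then~$G$ is covered by one cross.
\end{enumerate}
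\end{theorem}

\begin{proof}
Start with $X=Y=\es$. As long as~$S(X,Y)$ is nonempty, perform the following \emph{step}: select a local minimum of~$S(X,Y)$, and add to~$X$ and~$Y$ the indices given by Lemma~\ref{L:Greedy}. The selected roots are pairwise orthogonal members of~$S$. When the process stops, $G(X,Y)$ is empty, by Lemma~\ref{L:Edge}.

(1). By Lemma~\ref{L:S}(3), there are at most three steps.

(3). Write $\gamma=\eps_s-\eps_u$. Each member of~$S$ has the form $\eps_s-\eps_t$ or $\eps_t-\eps_u$, with $s<t<u$. Two roots of the same form are never orthogonal, so there are at most two steps.

(4). Now all the roots $\eps_s-\eps_t$ with $s<t<u$ lie in~$\varphi(p)$. By Lemma~\ref{L:S}(1), they are the only members of~$S$, so there is at most one step.

(2). The roots are the $\pm\eps_s\pm\eps_t$ with $s\neq t$. Permuting the basis vectors and changing their signs, we may assume that $\gamma=\eps_1+\eps_2$; the position of~$\Phi^+$ in this basis will not matter. Since~$\theta$ vanishes on~$\gamma$ but not on $\eps_1-\eps_2$, we may also assume that $\theta(\eps_1)>0>\theta(\eps_2)$. Every member of~$S$ has the form $\eps_1+\xi$ or $\eps_2+\xi$, where $\xi=\pm\eps_k$ for some $k\geq3$. Call these the \emph{first} and the \emph{second kind}.

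If $S(\es,\es)$ has members of the second kind, let $\eps_2+\xi$ minimize~$\theta$ among them. The only root of the first kind whose product with $\eps_2+\xi$ is~$1$ is $\eps_1+\xi$, on which~$\theta$ is larger. Thus $\eps_2+\xi$ is a local minimum, and we select it in the first step. The only root of the second kind orthogonal to it is $\eps_2-\xi$. That root is not in~$S$, because $\theta(\eps_2+\xi)+\theta(\eps_2-\xi)<0$. Hence, after at most one step, all members of~$S(X,Y)$ are of the first kind.

A root of the first kind is orthogonal to only one root of that kind. So, after at most one more step, $S(X,Y)$ has at most one element. If it is empty, we are done. Otherwise, Lemma~\ref{L:Greedy}(1) provides~$i$ and~$j$ such that $S(X\cup\set{i},Y)$ and $S(X,Y\cup\set{j})$ are both empty. By Lemma~\ref{L:Edge}, it follows that $G(X,Y)\subseteq\set{(i,j)}$.
\end{proof}

\section{Measures on root systems}\label{S:Measures}

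All our embeddings will be obtained from one criterion, Lemma~\ref{L:Measure}. It adapts to simply laced root systems the polarized measures, and the V-condition, of \cite[Section~10]{SW13}. Throughout this section, $L=\sL(G)$ for a graph $G\subseteq I\times J$.

\begin{definition}\label{D:Measure}
A map $\mu\colon\Phi^+\to L$ is a \emph{measure} if the set
 \[
 \varphi_\mu(x)=\setm{\rho\in\Phi^+}{\mu(\rho)\leq x}
 \]
is clopen for each $x\in L$. Equivalently, whenever~$\alpha$, $\beta$, and $\alpha+\beta$ are positive roots,
 \begin{gather}
 \mu(\alpha+\beta)\leq\mu(\alpha)\vee\mu(\beta)\,,\tag{M1}\\
 \mu(\alpha)\leq\mu(\alpha+\beta)\quad\text{or}\quad
 \mu(\beta)\leq\mu(\alpha+\beta)\,.\tag{M2}
 \end{gather}
A positive root~$\rho$ is \emph{elementary} if~$\mu(\rho)$ is~$0$, some~$a_i$, or some~$b_j$. It \emph{splits} if it is a sum of two positive roots whose measures are both below~$\mu(\rho)$.
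\end{definition}

\begin{lemma}\label{L:Measure}
Let~$\mu$ be a measure whose range contains all the~$a_i$ and all the~$b_j$, and let~$\gamma$ be a positive root with $\mu(\gamma)=p$. Assume that
\begin{enumerate}
\item every positive root other than~$\gamma$ is elementary or splits;
\item for each $j\in J$, the root~$\gamma$ is a sum of two positive roots whose measures are both below $a\vee b_j$.
\end{enumerate}
Then $\varphi_\mu\colon L\to\sW(\Phi)$ is a lattice embedding.
\end{lemma}

\begin{proof}
The map~$\varphi_\mu$ sends meets to intersections, so it preserves meets. It is one-to-one, because every join-irreducible element of~$L$ is a value of~$\mu$.

Let $x,y\in L$. We show, by induction on the height of~$\rho$, that $\mu(\rho)\leq x\vee y$ implies $\rho\in\varphi_\mu(x)\vee\varphi_\mu(y)$. If~$\rho$ is elementary, then~$\mu(\rho)$ is below~$x$ or below~$y$. The same holds if $\rho=\gamma$ and $x\vee y=p$, since~$p$ is join-irreducible. If $\rho=\gamma$ and $x\vee y>p$, then $x\vee y\geq a\vee b_j$ for some~$j$. In this case, and in all remaining ones, $\rho$ is a sum of two positive roots with measures below $x\vee y$. The induction hypothesis applies to both of them, and $\varphi_\mu(x)\vee\varphi_\mu(y)$ is closed.
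\end{proof}

\section{The lattices $\sB(m,n)$ in finite Coxeter lattices}\label{S:Main}

In this section we shall construct an embedding of~$\sB(m,n)$ whenever~\eqref{Eq:Plato} holds, and then complete the proof of our main theorem.

Let $1\leq m\leq n$ satisfy~\eqref{Eq:Plato}, so that either $m\leq2$, or $m=3$ and $n\leq5$. Put $N=m+n$. We use well-known coordinates for the root system of~$T_{2,m,n}$, which can be found for example in Jensen, King, and Su~\cite{JKS}. For $\rho,\rho'\in\mathbb{R}^N$, define the \emph{level} and the inner product by
 \[
 \lev(\rho)=\frac1m\sum_s\rho_s\,,\qquad
 \ip{\rho}{\rho'}=\sum_s\rho_s\rho'_s-(m-2)\lev(\rho)\lev(\rho')\,.
 \]
Let $\eps_1,\dots,\eps_N$ be the standard basis, and write $\eps_K=\sum_{s\in K}\eps_s$. The Gram matrix of the vectors $\eps_s-\eps_{s+1}$, for $1\leq s<N$, together with $\eps_{[N]\setminus[n]}$, is the Cartan matrix of~$T_{2,m,n}$. These vectors are thus the simple roots of a system~$\Phi_{m,n}$, of type~$A_N$, $D_N$, or~$E_N$ according as~$m$ is~$1$, $2$, or~$3$. Its positive roots are the following:
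\begin{itemize}
\item at level~$0$, the $\eps_s-\eps_t$ with $s<t$;
\item at level~$1$, the $\eps_K$ with $|K|=m$;
\item at level~$2$, only for $m=3$, the $\eps_K$ with $|K|=6$;
\item at level~$3$, only for $(m,n)=(3,5)$, the $\eps_s+\eps_{[8]}$.
\end{itemize}
Indeed, these vectors lie in the root lattice and have square length~$2$, and their number is the right one; in type~$E_8$, for instance, it is $28+56+28+8=120$.

\begin{proposition}\label{P:Tree}
The lattice~$\sB(m,n)$ embeds into~$\sW(\Phi_{m,n})$.
\end{proposition}

\begin{proof}
Consider the chain $e_0<e_1<\dots<e_{m+1}$ of~$\sB(m,n)$ given by $e_k=\bigvee_{i\leq k}a_i$ for $0\leq k\leq m$, and $e_{m+1}=p$. At level~$0$, define
 \[
 \mu(\eps_s-\eps_t)=
 \begin{cases}
 \bigvee_{s<i\leq t}a_i\,,&\text{if }t\leq m\,,\\[2pt]
 b_{t-m}\vee\bigvee_{s<i\leq m}a_i\,,&\text{if }t>m\,.
 \end{cases}
 \]
At level~$1$, define $\mu(\eps_K)=e_l$, where~$l$ is the least positive integer outside~$K$. At levels~$2$ and~$3$, define $\mu(\rho)=e_1$ if $\rho_1=0$, and $\mu(\rho)=e_2$ otherwise. The root $\gamma=\eps_{[m]}$ has measure~$p$. The roots $\eps_{[N]\setminus[n]}$, $\eps_{i-1}-\eps_i$ (for $2\leq i\leq m$), and $\eps_m-\eps_{m+j}$ have measures~$a_1$, $a_i$, and~$b_j$, respectively.

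\smallskip
\emph{The map~$\mu$ is a measure.} Fix $x\in\sB(m,n)$. For $s<t<u$, we have
 \[
 \mu(\eps_t-\eps_u)\leq\mu(\eps_s-\eps_u)\leq
 \mu(\eps_s-\eps_t)\vee\mu(\eps_t-\eps_u)\,.
 \]
Thus~$\mu$ is a measure on the subsystem of level~$0$. Consequently, there is a linear form~$g$ which, on the positive roots of level~$0$, is positive inside~$\varphi_\mu(x)$ and negative outside.

Let~$k$ be the largest index such that $e_k\leq x$. Put $f=\lev$ if $k=m+1$, and
 \[
 f(\rho)=\bigl(k-\tfrac34\bigr)\lev(\rho)-(\rho_1+\dots+\rho_k)\,,
 \qquad\text{if }0\leq k\leq m\,.
 \]
We claim that on the roots of positive level, $f$ is positive inside~$\varphi_\mu(x)$ and negative outside. This is clear for $k=m+1$, so let $k\leq m$. As $1\leq\lev(\rho)\leq3$, the number~$f(\rho)$ is nonzero, and it is positive if{f}
 \[
 \rho_1+\dots+\rho_k\leq(k-1)\lev(\rho)\,.
 \]
For $\rho=\eps_K$ of level~$1$, this inequality means that $[k]\not\subseteq K$. At levels~$2$ and~$3$, it fails for $k=0$, it means that $\rho_1=0$ for $k=1$, and it holds for $k\in\set{2,3}$. In each case it is equivalent to $\mu(\rho)\leq e_k$, hence to $\mu(\rho)\leq x$. This proves the claim.

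On a positive root $\eps_s-\eps_t$, the form~$f$ vanishes unless $s\leq k<t$ and $k\leq m$, in which case its value is~$-1$. In that case the root lies outside~$\varphi_\mu(x)$. Indeed, if $k<m$, then its measure is above~$a_{k+1}$, while $a_{k+1}\nleq x$. If $k=m$, then its measure is above~$b_{t-m}$, while $x=a$.

It follows that for small enough $\lambda>0$, the form $f+\lambda g$ is positive on~$\varphi_\mu(x)$ and negative on all other positive roots. Hence~$\varphi_\mu(x)$ is clopen.

\smallskip
\emph{Condition~\textup{(1)} of Lemma~\textup{\ref{L:Measure}}.} The root $\eps_s-\eps_t$ is elementary if $s\geq m$ or $t=s+1$. Otherwise it splits as $(\eps_s-\eps_{s+1})+(\eps_{s+1}-\eps_t)$. A root~$\rho$ of positive level with $\rho_1=0$ has measure~$a_1$. Now let $\rho\neq\gamma$ have positive level, with $\rho_1\neq0$.

If $\rho=\eps_K$ has level~$1$, then $\mu(\rho)=e_l$ with $2\leq l\leq m$, and~$\rho$ splits as
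 \[
 (\eps_1-\eps_l)+\eps_{(K\setminus\set{1})\cup\set{l}}\,,
 \]
the two measures being $a_2\vee\dots\vee a_l$ and~$a_1$. At the higher levels, $m=3$ and $\mu(\rho)=e_2$. Observe that $\mu(\eps_K)\leq e_2$ for each triple~$K$ that does not contain~$\set{1,2}$. Every six-element set is the union of two such triples, so~$\rho$ splits if it has level~$2$. If $\rho=\eps_s+\eps_{[8]}$, pick distinct $t,u\notin\set{1,2,s}$; then~$\rho$ splits as $\eps_{\set{s,t,u}}+\eps_{[8]\setminus\set{t,u}}$.

\smallskip
\emph{Condition~\textup{(2)} of Lemma~\textup{\ref{L:Measure}}.} For $j\in[n]$, we have
 \[
 \gamma=(\eps_1-\eps_{m+j})+\eps_{([m]\setminus\set{1})\cup\set{m+j}}\,,
 \]
and the two summands have measures $b_j\vee\bigvee_{1<i\leq m}a_i$ and~$a_1$.
\end{proof}

\begin{theorem}\label{T:Main}
The following are equivalent, for positive integers~$m$ and~$n$:
\begin{enumerate}
\item $\sB(m,n)$ embeds into some finite Coxeter lattice;
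\item $1/m+1/n>1/2$;
\item $\sB(m,n)$ embeds into the weak order of a finite Coxeter group of rank $m+n$.
\end{enumerate}
Moreover, $\sB(m,n)$ never embeds into the weak order of a finite Coxeter group of smaller rank.
\end{theorem}

\begin{proof}
The last statement is Lemma~\ref{L:Rank}, and (3)$\Rightarrow$(1) is trivial. For (2)$\Rightarrow$(3), duality allows us to assume that $m\leq n$, and then Proposition~\ref{P:Tree} applies.

Suppose that~(1) holds and~(2) fails. Then $m,n\geq3$ and $(m-2)(n-2)\geq4$. Hence $m+n\geq8$, with equality only for $m=n=4$. Being subdirectly irreducible, $\sB(m,n)$ embeds into~$\sW(\Phi)$ for an irreducible~$\Phi$. By Lemma~\ref{L:Rank}, either~$\Phi$ has type~$A$, $B$, or~$D$, or else~$\Phi$ has type~$E_8$ and $m=n=4$.

In the first case, $\sB(m,n)$ embeds into some~$\sW(D_N)$. This contradicts Theorem~\ref{T:Obstruction}(2), because two crosses miss at least $(m-2)(n-2)$ edges of $[m]\times[n]$. The second case contradicts Theorem~\ref{T:Obstruction}(1), because three crosses do not cover $[4]\times[4]$.
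\end{proof}

\section{Doubled points in Tamari lattices and in the classical types}\label{S:Classical}

In this section we shall prove the converses of items (2)--(4) of Theorem~\ref{T:Obstruction}. By Lemma~\ref{L:Reduction}, it is enough to treat the largest graphs allowed by these items. So we fix integers $m,n\geq3$ and we consider the following subsets of $[m]\times[n]$:
 \[
 H_k=\setm{(i,j)}{\min\set{i,j}\leq k}\quad(k=1,2)\,,\qquad
 H_2^+=H_2\cup\set{(3,3)}\,.
 \]
A finite chain~$\Lambda$ determines a root system of type~$A$, whose positive roots are the $\eps_u-\eps_v$ with $u<v$ in~$\Lambda$. We identify such a root with the pair~$(u,v)$. We say that~$(u,w)$ \emph{splits at~$v$} if $u<v<w$ and both~$\mu(u,v)$ and~$\mu(v,w)$ are below~$\mu(u,w)$. The first two constructions extend those given for~$\sB(m,1)$ and~$\sB(m,2)$ in \cite[Section~10]{SW13}.

\begin{proposition}\label{P:Tamari}
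The lattice~$\sL(H_1)$ embeds into $\sA(m+n+1)$.
\end{proposition}

\begin{proof}
On the chain $x<t_2<\dots<t_n<z_1<\dots<z_m<y$, define
 \begin{align*}
 \mu(x,t_j)&=a_1\,,&\mu(t_j,v)&=b_j\quad\text{for all }v>t_j\,,\\
 \mu(x,z_k)&=\textstyle\bigvee_{i\leq k}a_i\,,&
 \mu(z_k,z_l)&=\textstyle\bigvee_{k<i\leq l}a_i\,,\\
 \mu(x,y)&=p\,,&
 \mu(z_k,y)&=\textstyle b_1\vee\bigvee_{k<i\leq m}a_i\,.
 \end{align*}
This map is order-preserving in its second argument, which gives~(M2). Let $u<v<w$. If $u=t_j$, then~(M1) is trivial. If $u=x$ and $v=t_j$, it follows from $a_1\vee b_j=a\vee b_j\geq p$. In the remaining cases, $v$ is some~$z_k$, and~(M1) is immediate from the formulas and $p\leq a\vee b_1$. So~$\mu$ is a measure. Its monotonicity also shows that~$\varphi_\mu$ takes its values in the Tamari lattice.

The pair $(x,z_k)$ splits at~$z_1$ if $k>1$, and $(z_k,v)$ splits at~$z_{k+1}$ if $k<m$ and $v>z_{k+1}$. All other pairs except $\gamma=(x,y)$ are elementary, and their measures include all the~$a_i$ and~$b_j$. Finally, condition~(2) of Lemma~\ref{L:Measure} is obtained by cutting~$\gamma$ at~$z_m$ for $j=1$, and at~$t_j$ for $j\geq2$.
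\end{proof}

We now prepare the constructions in types~$A$ and~$D$ simultaneously. Let~$L$ be either~$\sL(H_2)$ or~$\sL(H_2^+)$. Denote by $x\mapsto\bar x$ the automorphism of~$L$ that exchanges~$a_1$ with~$a_2$ and~$b_1$ with~$b_2$, and that fixes all other join-irreducible elements. Put
 \[
 c_k=\bigvee_{3\leq i\leq k}a_i\,,\quad\text{for }2\leq k\leq m\,;
 \]
in particular $c_2=0$. Let $R=Z\cup T$ be the chain
 \[
 z_2<\dots<z_m<t_2<\dots<t_{n+1}\,,
 \]
where~$Z$ is the set of the~$z_i$ and~$T$ is the set of the~$t_j$. Define an \emph{index}~$\iota$ and a \emph{weight}~$\omega$ on~$R$ by
 \begin{gather*}
 \iota(z_i)=i\,,\qquad\iota(t_j)=m\,,\\
 \omega(z_i)=0\,,\qquad\omega(t_2)=b_1\,,\qquad
 \omega(t_j)=b_j\quad(3\leq j\leq n)\,,\qquad\omega(t_{n+1})=a_1\,.
 \end{gather*}
Let $\bar R=\setm{\bar u}{u\in R}$ be a copy of~$R$ with the reverse ordering, and put $\iota(\bar u)=\iota(u)$ and $\omega(\bar u)=\overline{\omega(u)}$. The chain $\Lambda=\bar R\cup R$, in which~$\bar R$ precedes~$R$, has $2(m+n-1)$ elements. For $u<v$ in~$R$, define
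 \begin{equation}\label{Eq:muR}
 \mu(u,v)=\omega(v)\vee\bigvee_{\iota(u)<i\leq\iota(v)}a_i\ \vee\
 \begin{cases}b_1\,,&\text{if }u\in Z\text{ and }v\in T\,,\\
 0\,,&\text{otherwise},\end{cases}
 \end{equation}
and $\mu(\bar v,\bar u)=\overline{\mu(u,v)}$. For $u\in\bar R$ and $v\in R$, define
 \begin{equation}\label{Eq:muCross}
 \mu(u,v)=\omega(u)\vee\omega(v)\vee c_{\min\set{\iota(u),\iota(v)}}\,,
 \end{equation}
with one exception: the pair $\gamma=(\bar t_{n+1},t_{n+1})$, for which~\eqref{Eq:muCross} would give~$a$, receives the measure~$p$. The whole definition is symmetric under the bar operations.

\begin{lemma}\label{L:TypeA}
The map~$\mu$ is a measure, its range contains all the~$a_i$ and~$b_j$, and it satisfies condition~\textup{(2)} of Lemma~\textup{\ref{L:Measure}}. Every pair other than~$\gamma$ is elementary or splits, with the possible exception of $(\bar t_3,t_3)$ when $L=\sL(H_2^+)$.
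\end{lemma}

\begin{proof}
Let $u<v<w$ in~$\Lambda$. By symmetry, we may assume that $v\in R$. If $v\in Z$, then $\omega(v)=0$, so $\mu(u,v)\leq\mu(u,w)$. If $v\in T$, then $\mu(v,w)=\omega(w)\leq\mu(u,w)$. This proves~(M2).

For $u\in R$, condition~(M1) is read off~\eqref{Eq:muR}: if $u\in Z$ and $w\in T$, then one of the pairs $(u,v)$ and $(v,w)$ also goes from~$Z$ to~$T$. For $u\in\bar R$, we use the inequality
 \[
 c_{\min\set{\iota(u),\iota(w)}}\leq c_{\min\set{\iota(u),\iota(v)}}\vee
 \bigvee_{\iota(v)<i\leq\iota(w)}a_i\,.
 \]
It proves~(M1) unless $(u,w)=\gamma$, in which case it shows that $\mu(u,v)\vee\mu(v,w)\geq a$. This join is then also above some~$b_j$, namely~$b_1$ if $v\in Z$ and~$\omega(v)$ if $v\in T$. Hence it is above~$p$, and~$\mu$ is a measure.

The pairs $(\bar z_2,v)$, for $v\in T$, and the pairs $(z_{i-1},z_i)$, together with their mirror images, provide all the~$a_i$ and~$b_j$ as values. Condition~(2) of Lemma~\ref{L:Measure} is obtained by cutting~$\gamma$ at~$t_2$ for $j=1$, at~$\bar t_2$ for $j=2$, and at~$t_j$ for $j\geq3$.

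Up to symmetry, the following list covers all pairs other than~$\gamma$.
\begin{itemize}
\item Pairs within~$T$, and pairs of consecutive elements of~$R$, are elementary. Any other pair $(z_i,v)$ splits at the successor of~$z_i$.
\item Let $v\in R$ and $i\leq\iota(v)$. The pair $(\bar z_i,v)$ has measure $c_i\vee\omega(v)$. It is elementary if $i=2$, and it splits at~$\bar z_2$ otherwise.
\item Every pair $(\bar t_2,t_k)$ splits at~$\bar z_m$.
\item For $3\leq j<k$, the pair $(\bar t_j,t_k)$ splits at~$t_j$.
\item For $3\leq j\leq n$, the pair $(\bar t_j,t_j)$ has measure $b_j\vee c_m$. This is~$b_j$, unless $j=3$ and $L=\sL(H_2^+)$.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{L:Measure} and~\ref{L:TypeA} give at once the result in type~$A$.

\begin{proposition}\label{P:TypeA}
The lattice~$\sL(H_2)$ embeds into $\sP(2m+2n-2)$.
\end{proposition}

The additional roots of type~$D$ will make the exceptional pair of Lemma~\ref{L:TypeA} split.

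\begin{proposition}\label{P:TypeD}
The lattice~$\sL(H_2^+)$ embeds into $\sW(D_{2m+2n-2})$.
\end{proposition}

\begin{proof}
Let $L=\sL(H_2^+)$, and note that $c_m\leq a_3\vee b_3$. Consider the root system of all $\pm\eps_u\pm\eps_v$, for distinct $u,v\in\Lambda$. Choose a linear form~$h$ such that~$h(\eps_u)$ decreases strictly along~$\Lambda$, $h(\eps_{z_2})=0$, and $h(\eps_u+\eps_v)>0$ whenever $u\in\bar R$ and $v\in R$. Take as positive roots those on which~$h$ is positive. They are the $\eps_u-\eps_v$ with $u<v$, on which~$\mu$ is already defined, and the roots
 \[
 \sigma(u,w)=\sigma(w,u)=\begin{cases}
 -\eps_u-\eps_w\,,&\text{if }u,w\in R\,,\\
 \eps_u+\eps_w\,,&\text{otherwise}.\end{cases}
 \]
Put $q(\bar z_2)=0$, and $q(u)=a_3$ for all other $u\in\bar R$. Thus
 \begin{equation}\label{Eq:z2z3}
 \mu(u,z_2)=\omega(u)\quad\text{and}\quad\mu(u,z_3)=\omega(u)\vee q(u)\,,
 \quad\text{for }u\in\bar R\,.
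 \end{equation}
Put also $d(z_i)=c_i$ and $d(t_j)=c_m\vee b_1$. By~\eqref{Eq:muR},
 \begin{equation}\label{Eq:d}
 d(u)\leq d(v)\leq d(u)\vee\mu(u,v)\,,\quad\text{for }u<v\text{ in }R\,.
 \end{equation}
We extend~$\mu$ by giving to~$\sigma(u,w)$ the measure $\nu(u,w)=\nu(w,u)$, where
 \[
 \nu(u,w)=\begin{cases}
 \omega(u)\vee\omega(w)\vee(q(u)\wedge q(w))\,,&\text{if }u,w\in\bar R\,,\\
 \omega(u)\vee q(u)\,,&\text{if }u\in\bar R\text{ and }w=z_2\,,\\
 \omega(u)\,,&\text{if }u\in\bar R\text{ and }w>z_2\,,\\
 \omega(u)\vee\omega(w)\vee b_3\vee d(\min\set{u,w})\,,&\text{if }u,w\in R\,.
 \end{cases}
 \]

\emph{The extended map is a measure.} Each instance of~(M1) and~(M2) that is not covered by Lemma~\ref{L:TypeA} involves three roots $\eps_u-\eps_v$, $\sigma(u,w)$, and~$\sigma(v,w)$, where $u<v$ and $w\notin\set{u,v}$. There are four cases.

\smallskip
\emph{Case~1: $u,v\in\bar R$.} Here $\sigma(u,w)=(\eps_u-\eps_v)+\sigma(v,w)$. By~\eqref{Eq:z2z3}, there are $z\in\set{z_2,z_3}$ and $x\in\set{0,\omega(w)}$, depending only on~$w$, such that $\nu(s,w)=\mu(s,z)\vee x$ for all $s\in\bar R\setminus\set{w}$. So both conditions follow from those for the triple $u<v<z$.

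\smallskip
\emph{Case~2: $v\in R$ and $w\in\bar R$.} Again $\sigma(u,w)=(\eps_u-\eps_v)+\sigma(v,w)$. If $v=z_2$, then $u\in\bar R$ and
 \[
 \mu(u,v)=\omega(u)\leq\nu(u,w)\leq\omega(u)\vee\omega(w)\vee q(w)
 =\mu(u,v)\vee\nu(v,w)\,.
 \]
If $v>z_2$, then $\nu(v,w)=\omega(w)\leq\nu(u,w)$, and it remains to see that $\nu(u,w)\leq\mu(u,v)\vee\omega(w)$. For $u\in\bar R$, this follows from $\mu(u,v)\geq\omega(u)\vee q(u)$. For $u=z_2$, it follows from $\mu(u,v)\geq a_3$. For $u>z_2$, it is trivial.

\smallskip
\emph{Case~3: $u\in\bar R$ and $v,w\in R$.} Here $\eps_u-\eps_v=\sigma(u,w)+\sigma(v,w)$. We have $\nu(u,w)\leq\mu(u,v)$, because $w=z_2$ implies $\iota(v)\geq3$. The element $x=\nu(u,w)\vee\nu(v,w)$ is above~$\omega(u)$, $\omega(v)$, and~$b_3$. If $u=\bar z_2$ or $v=z_2$, this already gives $x\geq\mu(u,v)$. Otherwise $x\geq a_3$, thanks to the term~$q(u)$ if $w=z_2$, and to the term $d(\min\set{v,w})$ if $w>z_2$. Hence $x\geq c_m$, so~$x$ is above the right hand side of~\eqref{Eq:muCross}. When $(u,v)=\gamma$, we get $x\geq a\vee b_3\geq p$.

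\smallskip
\emph{Case~4: $u,v,w\in R$.} Here $\sigma(v,w)=(\eps_u-\eps_v)+\sigma(u,w)$. From~\eqref{Eq:d} we obtain
 \[
 d(\min\set{u,w})\leq d(\min\set{v,w})\leq d(\min\set{u,w})\vee\mu(u,v)\,.
 \]
The second inequality and $\omega(v)\leq\mu(u,v)$ give~(M1). If $u\in Z$, the first inequality gives $\nu(u,w)\leq\nu(v,w)$. If $u\in T$, then $\mu(u,v)=\omega(v)\leq\nu(v,w)$. So~(M2) holds.

\smallskip
\emph{The new roots are elementary or split.} We go through them in turn.
\begin{itemize}
\item For $u\in\bar R$ and $w>z_2$, the root $\sigma(u,w)$ is elementary.
\item For $u\in\bar R$, the root $\sigma(u,z_2)$ has measure~$0$ if $u=\bar z_2$. Otherwise it splits as $\sigma(u,z_3)+(\eps_{z_2}-\eps_{z_3})$, with measures~$\omega(u)$ and~$a_3$.
\item For $u,w\in\bar R$ with $q(u)\leq q(w)$, the root~$\sigma(u,w)$ splits as $\sigma(u,z_2)+(\eps_w-\eps_{z_2})$, with measures $\omega(u)\vee q(u)$ and~$\omega(w)$.
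\item For $w>z_2$, the root $\sigma(z_2,w)$ has measure $b_3\vee\omega(w)$. It is elementary if $w\in Z$ or $w=t_3$. Otherwise it splits as $\sigma(z_2,s)+(\eps_s-\eps_w)$, with measures~$b_3$ and~$\omega(w)$, where $s=z_m$ if $w=t_2$ and $s=t_3$ if $w>t_3$.
\item For $z_2<u<w$, the root $\sigma(u,w)$ splits as $(\eps_{z_2}-\eps_u)+\sigma(z_2,w)$, with measures $\omega(u)\vee d(u)$ and $b_3\vee\omega(w)$.
\end{itemize}
Finally, the exceptional pair of Lemma~\ref{L:TypeA}, whose measure is $a_3\vee b_3$, now splits as
 \[
 \eps_{\bar t_3}-\eps_{t_3}=\sigma(\bar t_3,z_2)+\sigma(z_2,t_3)\,,
 \]
with measures $a_3\vee b_3$ and~$b_3$. All the assumptions of Lemma~\ref{L:Measure} are satisfied.
\end{proof}

\begin{theorem}\label{T:Classical}
Let~$a$ be an element of a finite distributive lattice~$D$, and let~$G$ be the graph of~$D[a]$.
\begin{enumerate}
\item $D[a]$ embeds into some Tamari lattice if{f}~$G$ is covered by one cross.
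\item $D[a]$ embeds into some permutohedron \textup{(}equivalently, into some~$\sW(B_N)$\textup{)} if{f}~$G$ is covered by two crosses.
\item $D[a]$ embeds into some~$\sW(D_N)$ if{f}~$G$ is covered by two crosses and one edge.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary, by Theorem~\ref{T:Obstruction}. Conversely, they imply that, for large enough~$m$ and~$n$ and after renaming the vertices, $G$ is contained in~$H_1$, $H_2$, or~$H_2^+$, respectively. Call this graph~$H$. The distributive lattice~$D$ embeds into a power~$\mathbf{2}^k$ of the two-element chain, so Lemma~\ref{L:Reduction} embeds~$D[a]$ into $\mathbf{2}^k\times\sL(H)$.

By Propositions~\ref{P:Tamari}, \ref{P:TypeA}, and~\ref{P:TypeD}, the lattice~$\sL(H)$ embeds into a member of the required class. The factor~$\mathbf{2}^k$ does no harm. Indeed, $\mathbf{2}\times\sA(N)$ embeds into $\sA(N+2)$ by juxtaposition of the underlying chains, while $\mathbf{2}\times\sP(N)$ and $\mathbf{2}\times\sW(D_N)$ are standard parabolic subgroups of $\sP(N+2)$ and~$\sW(D_{N+2})$.
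\end{proof}

We can now locate the lattices~$\sB(m,n)$ of the five Platonic pairs. By duality it suffices to consider $m=3$.

\begin{corollary}\label{C:Exceptional}
The following statements hold.
\begin{enumerate}
\item The lattice~$\sB(3,3)$ embeds into~$\sW(D_{10})$ and into~$\sW(E_6)$, but into no Coxeter lattice of type~$A$ or~$B$.
\item The irreducible finite types in which~$\sB(3,4)$ embeds are~$E_7$ and~$E_8$.
\item The only irreducible finite type in which~$\sB(3,5)$ embeds is~$E_8$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $m=n=3$ we have $\sL(H_2^+)=\sB(3,3)$, so Proposition~\ref{P:TypeD} gives the embedding into~$\sW(D_{10})$. The other embeddings come from Proposition~\ref{P:Tree} and from the inclusion of~$\sW(E_7)$ in~$\sW(E_8)$. The remaining classical types are excluded by Theorem~\ref{T:Classical}, and in~(2) and~(3) all other types are excluded by Lemma~\ref{L:Rank}.
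\end{proof}

In particular, $\sW(E_7)$ is not a sublattice of any Coxeter lattice of classical type, and~$\sW(E_8)$ is not a sublattice of any other irreducible finite Coxeter lattice.

\section{Open problems}\label{S:Problems}

Theorems~\ref{T:Main} and~\ref{T:Classical} leave two natural questions unanswered.

\begin{itemize}
\item[(1)] Which lattices~$\sL(G)$ embed into~$\sW(E_8)$? There are finitely many, and their graphs are covered by three crosses. We have settled the question for $G=[m]\times[n]$ with $m,n\geq3$, but we do not have the full list.

\item[(2)] Does~$\sB(4,4)$, or~$\sB(3,6)$, embed into a closed interval of the weak order of an \emph{infinite} Coxeter group? Lemma~\ref{L:S}(3) depends on positive definiteness. On the other hand, the affine groups of the diagrams~$T_{2,4,4}$ and~$T_{2,3,6}$ have no longest element, so the construction of Section~\ref{S:Main} does not apply to them.
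\end{itemize}

\end{document}
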